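\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definit}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Optimal stability of convexity]{Optimal quantitative stability for the convexity theorems of Chern--Lashof and Hadamard--Sacksteder}
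\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Chern--Lashof theorem, a closed $n$-manifold immersed in $\RR^N$ has total absolute curvature at least $2$, with equality only for convex hypersurfaces of $(n+1)$-planes. We prove the optimal stability estimate for this theorem in every dimension and codimension. If the total absolute curvature is $2+\delta$ and the image has diameter $D$, then the Hausdorff distance to a convex hypersurface is at most $\pi nD\delta^{1/n}$ in codimension one, and at most $C(n)D\delta^{1/(n+1)}$ in general. No bound on the curvature or the volume is assumed, and the constant does not depend on $N$.

We also prove the optimal stability estimate for the theorem of Hadamard and Sacksteder that closed hypersurfaces of nonnegative sectional curvature are convex. For $p\ge n-1$, the distance to a convex hypersurface is controlled by the square root of the $L^p$ norm of the negative part of the sectional, or equivalently Ricci, curvature. For $p<n-1$ stability fails.

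Explicit examples show that none of the three exponents can be improved.
\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}

\subsection{State of the art and motivation}
Throughout, $M$ is a closed connected manifold of dimension $n\ge1$, and $f:M\to\RR^N$ is a smooth immersion. We write
$$
X:=f(M),\qquad D:=\diam X,\qquad h_u:=\lan f,u\ran\quad(u\in\RR^N),
$$
the diameter being measured in $\RR^N$. The \emph{total absolute curvature} of $f$ is the mean number of critical points of its height functions,
$$
\tau(f):=\int_{\Sp^{N-1}}\#\Crit(h_u)\,d\mu(u),
$$
where $\mu$ always denotes the uniform probability measure on a unit sphere. For a hypersurface with Gauss--Kronecker curvature $K$ one has $\tau(f)=\frac{2}{|\Sp^n|}\int_M|K|$.

Two classical theorems recognize convexity from curvature.
\begin{enumerate}[(A)]
\item The deficit $\delta(f):=\tau(f)-2$ is nonnegative, and it vanishes only if $X$ is the boundary of a convex body in an $(n+1)$-plane. This is due to Fenchel \cite{Fe} for space curves and to Chern and Lashof \cite{CL1} in general.
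\item If $n\ge2$, $N=n+1$ and $M$ has nonnegative sectional curvature, then $X$ is the boundary of a convex body. This is due to Hadamard \cite{Ha} for positively curved surfaces, to Chern and Lashof \cite{CL2} for $n=2$, and to Sacksteder \cite{Sa} in general.
\end{enumerate}

Both statements have been extended in many directions. Kuiper recast (A) in topological terms in his theory of tight maps \cite{Ku}, and do Carmo and Lima \cite{dCL} approached (B) through Morse theory. More recent work treats hypersurfaces of low regularity \cite{GX,Conv}, submanifolds with singularities \cite{Ya}, and curved ambient spaces \cite{GHRS,Conv}. Ghomi \cite{Gh} has used (A) to characterize convexity by the topology of shades. These results assume that the relevant equality or sign condition holds exactly.

The subject of this paper is the corresponding stability problem: \emph{if the hypothesis of} (A) \emph{or} (B) \emph{almost holds, must $X$ be close to a convex hypersurface, and at what rate?} Chern and Lashof proved that $\delta(f)<1$ forces $M$ to be homeomorphic to a sphere, which says nothing about the shape of $X$. Quantitative estimates are available under pinching conditions that single out the round sphere, such as almost umbilicity \cite{DM,Sc}. For $n\ge2$ we know of no earlier stability estimate for (A) or (B), with any rate, that is free of a priori regularity bounds.

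Here the extremal objects are all convex hypersurfaces. Their limits may have flat faces and corners, or may collapse to a lower dimension. Moreover, smallness of $\delta(f)$ does not control the individual principal curvatures. So there is no fixed model over which $X$ could be written as a graph, and no uniformly elliptic equation to linearize.

\subsection{Main results: optimal stability estimates without regularity bounds}
For a nonempty compact set $Z\subset\RR^{n+1}$ we set
$$
\omega(Z):=d_H\big(Z,\partial\conv Z\big),
$$
where $d_H$ is the Hausdorff distance. A bound on $\omega(X)$ is two-sided: $X$ does not enter deeply into its convex hull, not even along a thin crack, and every point of the boundary of the hull is near $X$.

\begin{thm}[Hypersurfaces]\label{thm:one}
Let $n\ge1$ and $N=n+1$. Then
\begin{equation}\label{eq:one}
\omega(X)\le \pi n\,D\,\delta(f)^{1/n}.
\end{equation}
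\end{thm}

In higher codimension the exponent drops once, and then stays the same for all $N$.

\begin{thm}[Arbitrary codimension]\label{thm:two}
Let $n\ge1$ and $N\ge n+2$. There are an affine $(n+1)$-plane $E\subset\RR^N$ and a convex body $Q\subset E$ whose boundary $\partial_EQ$ in $E$ satisfies
\begin{equation}\label{eq:two}
d_H(X,\partial_EQ)\le C\,D\,\delta(f)^{1/(n+1)},
\end{equation}
where $C$ depends only on $n$.
\end{thm}

The deviation from the hypothesis of (B) is the intrinsic quantity
$$
\kappa(x):=\max\big\{0,\,-\min\{\sec(T):T\subset T_xM,\ \dim T=2\}\big\}.
$$
Its $L^p$ norms are taken with respect to the induced volume, without normalization.

\begin{thm}[Almost nonnegative curvature]\label{thm:three}
Let $n\ge2$, $N=n+1$ and $n-1\le p\le\infty$, and set $\ve:=D^{2-n/p}\|\kappa\|_{L^p(M)}$. Then
\begin{equation}\label{eq:three}
\omega(X)\le C\,D\,\ve^{1/2}.
\end{equation}
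If $\ve\le 1/C$, then moreover $M$ is homeomorphic to $\Sp^n$ and $|M|\le CD^n$. The constant $C$ depends only on $n$.
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}[(i)]
\item The exponents $1/n$, $1/(n+1)$ and $1/2$ are optimal for all the admissible values of $n$, $N$ and $p$. The examples in Section \ref{sec:opt} converge smoothly to embeddings, so no a priori bound on derivatives would improve them.
\item The range of $p$ is optimal too. For $1\le p<n-1$ there are embedded spheres with $\ve\to0$ and $\omega(X)/D$ bounded away from zero.
\item For a closed connected surface immersed in $\RR^3$, the proof of Theorem \ref{thm:one} gives the explicit bound
\begin{equation}\label{eq:surface}
\omega(X)^2\le 2\pi D^2\int_M\max\{-K,0\}.
\end{equation}
\item In Theorem \ref{thm:three} one can replace $\kappa$ with the negative part $\Ric_-$ of the least Ricci eigenvalue, because
$$
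\tfrac1{n-1}\Ric_-\le\kappa\le(n-1)\Ric_-.
$$
The first inequality is clear. For the second, choose the normal so that the principal curvatures $\lambda_1\le\dots\le\lambda_n$ have sum $H\ge0$. If $\kappa>0$, then $\lambda_1<0$ and $\kappa=|\lambda_1|\lambda_n$. It remains to note that $\lambda_n\le(n-1)(H+|\lambda_1|)$ and that $-|\lambda_1|(H+|\lambda_1|)$ is a Ricci eigenvalue.
\end{enumerate}
\end{rem}

The three proofs share one mechanism. Call a direction good if its height function has just two critical points, both nondegenerate. An integral bound forces the good directions to form a fine net in the sphere. Height functions depend on the direction in a Lipschitz way, whatever the regularity of $X$, and this turns the net into uniform information: we obtain a continuous approximate inverse of the Gauss map. The Borsuk--Ulam theorem and a degree argument then bound $\omega(X)$.

For Theorem \ref{thm:two} we apply this to Gaussian projections of $f$. Theorem \ref{thm:three} needs more than a bound on the measure of the bad directions, since that measure can be of order $\ve$. We show instead that they cannot fill any cap of radius $C\sqrt\ve$. This follows from an extension to nonconvex hypersurfaces of Firey's estimate \cite{Fi} for the area measures of spherical caps.

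\subsection{Organization of the paper}
Section \ref{sec:prel} collects tools from Morse theory, probability and integral geometry. The three theorems are proved in Section \ref{sec:proofs}, and the examples are given in Section \ref{sec:opt}. Appendices \ref{app:gauss} and \ref{app:area} contain the proofs of two auxiliary lemmas.

\section{Preliminaries}\label{sec:prel}
The letters $C$ and $c$ denote positive constants that depend only on $n$ and may change from line to line. The orthogonal projection onto a linear subspace $V$ is $P_V$. Grassmannians carry their invariant probability measures. If $z$ is a unit vector in $\RR^q$, with $q\le n+2$, and $V$ is a random $l$-dimensional subspace, then
\begin{equation}\label{eq:beta}
\PP\big(|P_Vz|\le t\big)\le Ct^l\qquad\text{for all }t>0.
\end{equation}
Indeed, $|P_Vz|$ is distributed as the length of the first $l$ coordinates of a random unit vector.

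We write $b(\Sigma)$ for the number of components of a closed manifold $\Sigma$. A \emph{saddle} of a Morse function is a critical point which is not a local extremum. By Sard's theorem, almost every height function of an immersion is a Morse function.

\begin{lem}\label{lem:morse}
Let $h$ be a Morse function on a closed $j$-manifold $\Sigma$, $j\ge1$.
\begin{enumerate}[(i)]
\item If $h$ has exactly two critical points, then $\Sigma$ is homeomorphic to $\Sp^j$, and $\{h\ge t\}$ is contractible for $\min h<t\le\max h$.
\item If $j\ge2$ and $h$ has $s$ saddles, then $\#\Crit(h)\le 2b(\Sigma)+3s$, and every regular level of $h$ has at most $\#\Crit(h)$ components.
\end{enumerate}
\end{lem}
\begin{proof}
Item (i) is Reeb's theorem and its proof \cite[\S4]{Mi}. For (ii), let $c_i$ be the number of critical points of index $i$. The Morse inequalities \cite[\S5]{Mi} give $c_0\le b(\Sigma)+c_1\le b(\Sigma)+s$, and likewise $c_j\le b(\Sigma)+s$. Finally, crossing a critical point changes the level set by a surgery, which adds at most one component.
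\end{proof}

\begin{definit}
Let $F:M\to\RR^{m+1}$ be a smooth map, not necessarily an immersion. A vector $u$ is \emph{good} for $F$ if $\lan F,u\ran$ is a Morse function with exactly two critical points, and \emph{bad} otherwise. We denote by $\beta(F)$ the $\mu$-measure of the bad unit vectors. A subset of $\Sp^m$ is \emph{$\rho$-dense} if it is nonempty and has Euclidean distance at most $\rho$ from every point of $\Sp^m$.
\end{definit}

The good vectors form an open set, invariant under multiplication by nonzero scalars. For the immersion $f$, almost every bad direction has at least three critical points, so that
\begin{equation}\label{eq:betadelta}
\beta(f)\le\delta(f).
\end{equation}

\begin{lem}\label{lem:dense}
If $F:M\to\RR^{m+1}$ has $\beta(F)<1$, then its good directions are $\frac\pi2\beta(F)^{1/m}$-dense in $\Sp^m$.
\end{lem}
\begin{proof}
Let $\lambda\pi/2$ be the angular distance from $u\in\Sp^m$ to the good set. By symmetry $\lambda\le1$, and the open caps of this radius about $u$ and $-u$ are disjoint and bad. Since $\sin(\lambda t)\ge\lambda\sin t$ on $[0,\pi/2]$,
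$$
\beta(F)\ge\frac{\int_0^{\lambda\pi/2}\sin^{m-1}t\,dt}{\int_0^{\pi/2}\sin^{m-1}t\,dt}\ge\lambda^m.
$$
This is the claim.
\end{proof}

The next two lemmas are used only in higher codimension.

\begin{lem}\label{lem:lip}
For nonempty compact sets $Z,Z'\subset\RR^{n+1}$ we have $\omega(Z')\le\omega(Z)+2d_H(Z,Z')$.
\end{lem}
\begin{proof}
Let $d=d_H(Z,Z')$, $Q=\conv Z$ and $Q'=\conv Z'$, so that $d_H(Q,Q')\le d$. It suffices to prove $d_H(\partial Q,\partial Q')\le d$. Take $y\in\partial Q$. If $y$ is not interior to $Q'$, then $\dist(y,\partial Q')=\dist(y,Q')\le d$. Otherwise let $u$ be an outer unit normal of $Q$ at $y$. The point $y+du$ is not interior to $Q'$, so the segment from $y$ to $y+du$ meets $\partial Q'$. The same argument applies with $Q$ and $Q'$ exchanged.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $\|\cdot\|$ be a norm on $\RR^N$, $N\ge n+2$, and let $g,g_1,\dots,g_{n+2}$ be independent standard Gaussian vectors in $\RR^N$. Set
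\begin{equation}\label{eq:Wstar}
W_*:=\min\big\{\EE\|P_{E^\perp}g\|:\ E\text{ a linear subspace of dimension }n+1\big\}.
\end{equation}
With probability at least $3/4$,
$$
\min_{u\in\Sp^{n+1}}\Big\|\sum_{i=1}^{n+2}u_ig_i\Big\|\ge\frac{W_*}{8(n+2)^{5/2}}.
$$
\end{lem}
This is proved in Appendix \ref{app:gauss}.

\medskip
The remaining lemmas serve for Theorem \ref{thm:three}. The first one is known; see \cite{Bu,EK} for inequalities of this kind. Appendix \ref{app:area} recalls a short proof.

\begin{lem}\label{lem:area}
A closed surface $\Sigma$ immersed in a closed unit ball of $\RR^3$ satisfies $|\Sigma|\le\int_\Sigma|K|$.
\end{lem}

For the rest of this section, $n\ge2$ and $N=n+1$. Let $\nu$ be the unit normal and $A$ the second fundamental form of $f$. They are defined up to sign, which will never matter. Let $a_1\ge\dots\ge a_n$ be the absolute values of the principal curvatures, and put
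$$
\alpha_j:=a_1\cdots a_j.
$$
Let $G_j(x)$ be the Grassmannian of $j$-planes in $T_xM$. For $T\in G_j(x)$, let $A_T$ be the restriction of the quadratic form $A$ to $T$. We call $T$ a \emph{saddle plane} if $A_T$ has eigenvalues of both signs.

\begin{lem}\label{lem:alg}
Let $2\le j\le n$ and $x\in M$.
\begin{enumerate}[(i)]
\item We have $c\,\alpha_j\le\int_{G_j(x)}|\det A_T|\,dT\le\alpha_j$.
\item If $T\in G_j(x)$ is a saddle plane, then $|\det A_T|\le\kappa\,\alpha_{j-1}^{(j-2)/(j-1)}$. For $j=2$ the right-hand side is to be read as $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b_1\ge\dots\ge b_j$ be the absolute values of the eigenvalues of $A_T$. Singular values do not increase under compression, so $b_i\le a_i$. This gives the upper bound in (i).

By the Cauchy--Binet formula, $\det A_T=\sum_{|I|=j}\lambda_I\,p_I(T)^2$. Here the $\lambda_I$ are the products of $j$ principal curvatures, and the $p_I$ are the Pl\"ucker coordinates in a principal frame. The continuous functions $p_I^2$ are linearly independent, as one sees on coordinate planes. Equivalence of norms on their span gives $\int|\det A_T|\,dT\ge c\max_I|\lambda_I|=c\,\alpha_j$.

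If $T$ is a saddle plane, an eigenvalue of $A_T$ of modulus $b_1$ can be paired with one of the opposite sign. The Gauss equation for the plane of the two eigenvectors gives $b_1b_j\le\kappa$. Hence $|\det A_T|\le\kappa\,a_2\cdots a_{j-1}$. For $j\ge3$, the geometric mean of $a_2,\dots,a_{j-1}$ is at most that of $a_1,\dots,a_{j-1}$, and (ii) follows.
\end{proof}

Let $\cA_j$ be the space of affine $(j+1)$-planes $L=V+y$ in $\RR^{n+1}$, where $V$ is linear and $y\in V^\perp$. It carries the measure $dL=dy\,dV$; in particular $\cA_n$ is a point of mass one. Almost every $L$ is transversal to $f$. In that case $M_L:=f^{-1}(L)$ is a closed $j$-manifold, possibly empty or disconnected, immersed as a hypersurface of $L$. Its tangent plane, its unit normal and, by Meusnier's formula, its Gauss--Kronecker curvature satisfy
\begin{equation}\label{eq:meusnier}
T=V\cap\nu^\perp,\qquad \nu_L=\frac{P_V\nu}{|P_V\nu|},\qquad |K_L|=\frac{|\det A_T|}{|P_V\nu|^{j}}.
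\end{equation}
We need a standard Crofton-type formula; compare \cite{Br}.

\begin{lem}\label{lem:crofton}
Let $2\le j\le n$. For nonnegative Borel functions $\psi(t)$ and $\Phi(x,T)$,
\begin{equation}\label{eq:crofton}
\int_{\cA_j}\int_{M_L}\psi(|P_V\nu|)\,\Phi(x,T_xM_L)\,dx\,dL=c_\psi\int_M\int_{G_j(x)}\Phi(x,T)\,dT\,dx,
\end{equation}
where $c_\psi:=\int\psi(|P_Vz|)|P_Vz|\,dV$ for any unit vector $z$. In particular,
\begin{equation}\label{eq:croftonK}
\int_{\cA_j}\int_{M_L}\Phi(x,T_xM_L)\,|K_L|\,dx\,dL\le C\int_M\int_{G_j(x)}\Phi(x,T)\,|\det A_T|\,dT\,dx.
\end{equation}
\end{lem}
\begin{proof}
The map $P_{V^\perp}\circ f:M\to V^\perp$ has Jacobian $|P_V\nu|$. By the coarea formula, the left-hand side of \eqref{eq:crofton} equals
$$
\int_M\int\psi(|P_V\nu|)\,|P_V\nu|\,\Phi(x,V\cap\nu^\perp)\,dV\,dx.
$$
The weight is invariant under the orthogonal maps fixing $\nu(x)$, and these act transitively on $G_j(x)$. Averaging over them proves \eqref{eq:crofton}. For \eqref{eq:croftonK}, use \eqref{eq:meusnier} and take $\psi(t)=t^{-j}$. Then $c_\psi$ is finite by \eqref{eq:beta} with $l=j+1$.
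\end{proof}

Finally, let $U$ be a symmetric Borel subset of the unit sphere of $V$. The area formula for the Gauss map of $M_L$ reads
\begin{equation}\label{eq:areaformula}
\int_U\#\Crit(h_v|_{M_L})\,d\mu(v)=\frac2{|\Sp^j|}\int_{\{\nu_L\in U\}}|K_L|.
\end{equation}
The same identity holds if we count only saddles on the left and integrate only over points where $T_xM_L$ is a saddle plane on the right. Thus Lemma \ref{lem:morse}(ii) gives
\begin{equation}\label{eq:morseint}
\int_{\{\nu_L\in U\}}|K_L|\le|\Sp^j|\,\mu(U)\,b(M_L)+3\int_{\{\nu_L\in U,\ T_xM_L\text{ saddle}\}}|K_L|.
\end{equation}

\section{Proof of Theorems \ref{thm:one}, \ref{thm:two} and \ref{thm:three}}\label{sec:proofs}
We first show that a fine net of good directions forces almost convexity. For a smooth map $F:M\to\RR^{m+1}$ and $u\in\Sp^m$, define the \emph{depth} of $x\in M$ and the \emph{width} of $F$ in the direction $u$ by
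$$
\ell_u(x):=\max_{y\in M}\lan F(y)-F(x),u\ran,\qquad w(u):=\max_M\ell_u.
$$
With $\Delta:=\diam F(M)$, we have for every $x\in M$
\begin{equation}\label{eq:depth}
|\ell_u(x)-\ell_v(x)|\le\Delta|u-v|,\qquad \ell_u(x)+\ell_{-u}(x)=w(u).
\end{equation}

The following lemma constructs the approximate inverse of the Gauss map. It combines the usual extension over skeleta with the interleaving of sublevel sets of nearby functions, familiar from the stability of persistence diagrams \cite{CEH}.

\begin{lem}\label{lem:select}
Suppose that the good directions of $F:M\to\RR^{m+1}$ are $\rho$-dense, and let $\eta>2m\rho\Delta$. Assume either that $m=n$, or that $m=n+1$ and $\min w>\eta$. Then there is a continuous map $\sigma:\Sp^m\to M$ with
$$
\ell_u(\sigma(u))\le\eta\qquad\text{for all }u\in\Sp^m.
$$
\end{lem}
\begin{proof}
A good direction exists, so $M$ is homeomorphic to $\Sp^n$. Write $\eta=2m\rho'\Delta$ with $\rho'>\rho$. Triangulate $\Sp^m$ by simplices of diameter less than $\rho'-\rho$. For each closed simplex $S$ there is then a good direction $v_S$ within distance $\rho'$ of all the points of $S$.

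We define $\sigma$ on the $k$-skeleton by induction on $k$, in such a way that $\ell_u(\sigma(u))\le2k\rho'\Delta$ there. At a vertex $u$, let $\sigma(u)$ be a maximum point of $\lan F,u\ran$. Now let $S$ be a $k$-simplex, $1\le k\le m$. By the inductive hypothesis and \eqref{eq:depth}, $\sigma$ maps $\partial S$ into
$$
M_S:=\{x\in M:\ \ell_{v_S}(x)\le(2k-1)\rho'\Delta\}.
$$
By Lemma \ref{lem:morse}(i), either $M_S$ is contractible or $M_S=M$. In the second case $w(v_S)\le\eta$, so our assumption forces $m=n$. Then $k\le n$, and every map $\Sp^{k-1}\to M$ is null-homotopic. In both cases $\sigma|_{\partial S}$ extends to a continuous map $S\to M_S$. A second use of \eqref{eq:depth} gives $\ell_u(\sigma(u))\le2k\rho'\Delta$ on $S$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that the good directions of $F:M\to\RR^{m+1}$ are $\rho$-dense.
\begin{enumerate}[(i)]
\item If $m=n$, then $\omega(F(M))\le2n\rho\Delta$.
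\item If $m=n+1$, then $\min w\le4(n+1)\rho\Delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $\eta>2m\rho\Delta$. For a map $\sigma$ as in Lemma \ref{lem:select}, the identity in \eqref{eq:depth} shows that
\begin{equation}\label{eq:antipodal}
\sigma(u)=\sigma(-u)\quad\Longrightarrow\quad w(u)\le2\eta.
\end{equation}

(ii) Suppose that $\min w>2\eta$. Then $\sigma:\Sp^{n+1}\to M$ exists. As $M$ is homeomorphic to a subset of $\RR^{n+1}$, the Borsuk--Ulam theorem yields $u$ with $\sigma(u)=\sigma(-u)$. This contradicts \eqref{eq:antipodal}. Hence $\min w\le2\eta$, and we let $\eta$ decrease to $2(n+1)\rho\Delta$.

(i) Let $Q=\conv F(M)$, and take $\sigma:\Sp^n\to M$ from Lemma \ref{lem:select}. We claim that every $x\in M$ satisfies $\ell_u(x)\le\eta$ for some $u$. This is clear if $\sigma$ is onto. Otherwise $\sigma$ takes values in a set homeomorphic to $\RR^n$. The Borsuk--Ulam theorem and \eqref{eq:antipodal} then give $u$ with $\ell_u(x)+\ell_{-u}(x)=w(u)\le2\eta$, and the claim follows again.

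The point $F(x)+\ell_u(x)u$ lies on a supporting hyperplane of $Q$, so the segment joining it to $F(x)$ meets $\partial Q$. Therefore $\dist(F(x),\partial Q)\le\eta$ for all $x\in M$.

Conversely, let $y\in\partial Q$, and suppose that $\dist(y,F(M))>\eta$. Set $\Psi(u):=F(\sigma(u))-y$. Since $y\in Q$,
$$
\lan\Psi(u),u\ran\ge-\ell_u(\sigma(u))\ge-\eta>-|\Psi(u)|.
$$
So $\Psi/|\Psi|:\Sp^n\to\Sp^n$ sends no point to its antipode. It is thus homotopic to the identity, and in particular onto. But $Q$ has a supporting hyperplane at $y$, so the image of $\Psi/|\Psi|$ lies in a closed hemisphere. This contradiction proves $\omega(F(M))\le\eta$, and we let $\eta$ decrease to $2n\rho\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $\beta(f)<1$, Lemma \ref{lem:dense} and Proposition \ref{prop:key}(i) give
\begin{equation}\label{eq:omegabeta}
\omega(X)\le\pi nD\,\beta(f)^{1/n}.
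\end{equation}
This also holds if $\beta(f)=1$, because $\omega(X)\le D$. Now \eqref{eq:one} follows from \eqref{eq:betadelta}.

When $n=2$, a Morse height function without saddles is good by Lemma \ref{lem:morse}(ii). The saddle version of \eqref{eq:areaformula} then gives $\beta(f)\le\frac1{2\pi}\int_M\max\{-K,0\}$. Inserting this in \eqref{eq:omegabeta} proves \eqref{eq:surface}.
\end{proof}

In $\RR^N$, Lemma \ref{lem:dense} only provides a net of mesh $\delta(f)^{1/(N-1)}$. To remove the dependence on $N$, we project at random to $\RR^{n+2}$ and to $\RR^{n+1}$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Write $\delta=\delta(f)$ and translate so that $0\in X$. Replacing $\RR^N$ with the span of $X$ does not change $\tau(f)$. This span has dimension at least $n+1$. If it has dimension $n+1$, then \eqref{eq:two} follows from \eqref{eq:one} and $\omega(X)\le D$. So we assume that $X$ spans $\RR^N$, with $N\ge n+2$.

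For any linear subspace $E$ of dimension $n+1$, the set $Q=\conv P_EX$ is a convex body in $E$, and $d_H(X,\partial_EQ)\le2D$. We may therefore assume that $\delta$ is smaller than a constant depending on $n$.

The formula $\|v\|:=\max h_v-\min h_v$ defines a norm on $\RR^N$, with $\|v\|\le D|v|$. Let $g$ be a standard Gaussian vector, and put $W:=\EE\|g\|$. Let $E$ attain the minimum $W_*$ in \eqref{eq:Wstar}. Then
\begin{equation}\label{eq:WW}
W\le W_*+\EE\|P_Eg\|\le W_*+\sqrt{n+1}\,D.
\end{equation}

For $m\in\{n,n+1\}$, take independent standard Gaussian vectors $g_1,\dots,g_{m+1}$, and set
$$
\Gamma y:=\big(\lan y,g_1\ran,\dots,\lan y,g_{m+1}\ran\big),\qquad F:=\Gamma\circ f.
$$
For $u\in\Sp^m$ we have $\lan F,u\ran=h_v$, where $v=\sum_iu_ig_i$. Consequently
$$
w(u)=\Big\|\sum_iu_ig_i\Big\|,\qquad \Delta=\max w\le\sum_i\|g_i\|.
$$
For fixed $u$, the vector $v$ is standard Gaussian. Fubini's theorem and \eqref{eq:betadelta} now give
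\begin{equation}\label{eq:means}
\EE\,\beta(F)=\beta(f)\le\delta,\qquad \EE\,\Delta\le(m+1)W.
\end{equation}

\emph{Step 1: $X$ is close to $E$.} Take $m=n+1$. By \eqref{eq:means}, Markov's inequality and Lemma \ref{lem:gauss}, each of the conditions
$$
\beta(F)\le4\delta,\qquad \Delta\le4(n+2)W,\qquad \min w\ge cW_*
$$
fails with probability at most $1/4$. Choose $\Gamma$ satisfying all three. Lemma \ref{lem:dense} and Proposition \ref{prop:key}(ii) yield $W_*\le C\delta^{1/(n+1)}W$. For small $\delta$ this term can be absorbed in \eqref{eq:WW}, and we obtain
\begin{equation}\label{eq:Wbounds}
W\le CD,\qquad W_*\le CD\,\delta^{1/(n+1)}.
\end{equation}
Since $0\in X$, we have
\begin{equation}\label{eq:normalpart}
|\lan P_{E^\perp}y,v\ran|\le\|P_{E^\perp}v\|\qquad\text{for }y\in X,\ v\in\RR^N.
\end{equation}
Taking $v=g$ and averaging gives $\sqrt{2/\pi}\,|P_{E^\perp}y|\le W_*$. Thus $Y:=P_EX$ satisfies
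\begin{equation}\label{eq:XY}
d_H(X,Y)\le CD\,\delta^{1/(n+1)}.
\end{equation}

\emph{Step 2: $Y$ is close to the boundary of its hull.} Now take $m=n$. In an orthonormal basis of $E$, the restriction $\Gamma|_E$ is a standard Gaussian square matrix of order $n+1$. It is almost surely invertible, and its law depends only on $n$. For a suitable $C$, each of the conditions
$$
\beta(F)\le5\delta,\quad \Delta\le5(n+1)W,\quad \sum_i\|P_{E^\perp}g_i\|\le5(n+1)W_*,\quad \big|(\Gamma|_E)^{-1}\big|_{\rm op}\le C
$$
fails with probability at most $1/5$. Choose $\Gamma$ satisfying all four.

Lemma \ref{lem:dense} and Proposition \ref{prop:key}(i) give $\omega(\Gamma X)\le CW\delta^{1/n}$. By \eqref{eq:normalpart}, $d_H(\Gamma X,\Gamma Y)\le CW_*$. Hence Lemma \ref{lem:lip} and \eqref{eq:Wbounds} give $\omega(\Gamma Y)\le CD\delta^{1/(n+1)}$. Applying the linear isomorphism $(\Gamma|_E)^{-1}$, we find
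$$
d_H(Y,\partial_E\conv Y)\le CD\,\delta^{1/(n+1)}.
$$
Together with \eqref{eq:XY}, this is \eqref{eq:two} for $Q=\conv Y$.
\end{proof}

We turn to Theorem \ref{thm:three}. For $e\in\Sp^n$, let $\theta_e(x):=|P_{T_xM}e|$, which is the sine of the angle between $e$ and $\nu(x)$. For $2\le j\le n$ and $s>0$, set
$$
S_j(e,s):=\int_M\int_{\{T\in G_j(x):\ T\text{ saddle},\ |P_Te|\le s\}}|\det A_T|\,dT\,dx.
$$
For a convex hypersurface of diameter one, Firey's theorem \cite{Fi} amounts to $\int_{\{\theta_e\le s\}}\alpha_j\le Cs^j$. We show that, without convexity, this bound persists down to the scale $\sqrt\ve$.

\begin{prop}\label{prop:firey}
In the setting of Theorem \ref{thm:three}, let $D=1$. There is $C_0=C_0(n)$ with the following property. If $0<r\le1/4$ and $r^2\ge2C_0\ve$, then $|M|\le C$, and
$$
\int_{\{\theta_e\le s\}}\alpha_j\le Cs^j,\qquad S_j(e,s)\le C\ve\,s^{j-2}
$$
for all $e\in\Sp^n$, $s\ge r$ and $2\le j\le n$.
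\end{prop}
\begin{proof}
Translate so that $X$ lies in the closed unit ball. For $0<r\le1/4$, define
$$
\Lambda:=1+\sup\Big\{s^{-j}\int_{\{\theta_e\le s\}}\alpha_j:\ e\in\Sp^n,\ s\ge r,\ 2\le j\le n\Big\}.
$$
This number is finite. We shall prove that
\begin{equation}\label{eq:absorb}
\Lambda\le C_0\big(1+\ve r^{-2}\Lambda\big).
\end{equation}

\emph{Step 1: the volume.} Apply, in this order, \eqref{eq:crofton} with $\psi=\Phi=1$, Lemma \ref{lem:area}, \eqref{eq:croftonK} and Lemma \ref{lem:alg}(i). Since $\theta_e\le1$ everywhere, we get
\begin{equation}\label{eq:vol}
|M|\le C\int_{\cA_2}|M_L|\,dL\le C\int_{\cA_2}\int_{M_L}|K_L|\,dx\,dL\le C\int_M\alpha_2\le C\Lambda.
\end{equation}
Recall that $p\ge n-1$ and $\Lambda\ge1$. H\"older's inequality gives
\begin{equation}\label{eq:kq}
\|\kappa\|_{L^q(M)}\le\ve\,|M|^{\frac1q-\frac1p}\le C\ve\,\Lambda^{1/q}\qquad\text{for }1\le q\le n-1.
\end{equation}

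\emph{Step 2: the saddle planes.} For $t\ge r$ and $2\le j\le n$ we have
\begin{equation}\label{eq:holder}
\int_{\{\theta_e\le t\}}\kappa\,\alpha_{j-1}^{\frac{j-2}{j-1}}\le\|\kappa\|_{L^{j-1}(M)}\big(\Lambda t^{j-1}\big)^{\frac{j-2}{j-1}}\le C\ve\Lambda\,t^{j-2}.
\end{equation}
For $j=2$ this is just \eqref{eq:kq} with $q=1$. For $j\ge3$ it follows from H\"older's inequality, the definition of $\Lambda$, and \eqref{eq:kq} with $q=j-1$.

Let $s\ge r$. Split $M$ into the sets
$$
R_0=\{\theta_e\le s\},\qquad R_i=\{2^{i-1}s<\theta_e\le2^is\}\quad(i\ge1).
$$
At a point $x\in R_i$, the planes $T\in G_j(x)$ with $|P_Te|\le s$ have measure at most $C2^{-ij}$, by \eqref{eq:beta} applied in $T_xM$. Lemma \ref{lem:alg}(ii) and \eqref{eq:holder} therefore give
\begin{equation}\label{eq:S}
S_j(e,s)\le C\sum_{i\ge0}2^{-ij}\,\ve\Lambda\,(2^is)^{j-2}\le C\ve\Lambda\,s^{j-2}.
\end{equation}

\emph{Step 3: the components of the sections.} Put $B_j:=\int_{\cA_j}b(M_L)\,dL$. Since $M$ is connected, $B_n=1$.

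Let $3\le j\le n$. Given $L=V+y\in\cA_j$, a unit vector $v\in V$ and $t\in\RR$, consider the plane $L'=\{z\in L:\lan z,v\ran=t\}$. Under this map the measure $dt\,d\mu(v)\,dL$ is sent to the measure $dL'$ of $\cA_{j-1}$. The section $M_{L'}$ is a level set of $h_v|_{M_L}$, and it is empty if $|t|>1$. By Lemma \ref{lem:morse}(ii),
$$
B_{j-1}\le2\int_{\cA_j}\int\#\Crit(h_v|_{M_L})\,d\mu(v)\,dL.
$$
Now use \eqref{eq:areaformula} and \eqref{eq:morseint} with $U$ the whole sphere, followed by \eqref{eq:croftonK}. We obtain $B_{j-1}\le C(B_j+S_j(e,1))$, for any $e$. Downward induction and \eqref{eq:S} give
\begin{equation}\label{eq:B}
B_j\le C(1+\ve\Lambda)\qquad\text{for }2\le j\le n.
\end{equation}

\emph{Step 4: proof of \eqref{eq:absorb}.} Fix $e$, $j$ and $s\in[r,1/4]$. Let $\cA_j'$ be the set of planes $L=V+y\in\cA_j$ with $|P_Ve|\ge1/2$. For such a plane, put
$$
U:=\{v\in V:\ |v|=1,\ |P_{V\cap v^\perp}e|\le s\}.
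$$
The angle between $P_Ve$ and any $v\in U$ has sine at most $2s$, so $\mu(U)\le Cs^j$. Also, $\nu_L(x)\in U$ if and only if $|P_{T_xM_L}e|\le s$. Integrating \eqref{eq:morseint} over $\cA_j'$ and using \eqref{eq:croftonK}, we find
\begin{equation}\label{eq:I}
I:=\int_{\cA_j'}\int_{\{x\in M_L:\ |P_{T_xM_L}e|\le s\}}|K_L|\,dx\,dL\le Cs^jB_j+CS_j(e,s).
\end{equation}

To bound $I$ from below, consider any $L\in\cA_j$ and $x\in M_L$ with $\theta_e(x)\le s$ and $|P_V\nu(x)|\ge9/10$. Then $|P_{T_xM_L}e|\le s$. Moreover, one of $\pm\nu(x)$ is within $\sqrt2\,s<2/5$ of $e$, so that $L\in\cA_j'$. All these pairs $(L,x)$ therefore belong to the domain of integration of $I$. We use \eqref{eq:meusnier} and apply \eqref{eq:crofton} with
$$
\psi(t)=t^{-j}\,\mathbf 1_{\{t\ge9/10\}},\qquad \Phi(x,T)=\mathbf 1_{\{\theta_e(x)\le s\}}\,|\det A_T|.
$$
As $c_\psi\ge c$, Lemma \ref{lem:alg}(i) gives $I\ge c\int_{\{\theta_e\le s\}}\alpha_j$. Combining this with \eqref{eq:S}, \eqref{eq:B} and \eqref{eq:I}, we arrive at
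$$
s^{-j}\int_{\{\theta_e\le s\}}\alpha_j\le C\big(1+\ve r^{-2}\Lambda\big)\qquad\text{for }r\le s\le\tfrac14.
$$
The same bound follows for $s>1/4$, because $M$ is covered by at most $C$ sets of the form $\{\theta_e\le1/4\}$. This proves \eqref{eq:absorb}.

If $r^2\ge2C_0\ve$, then \eqref{eq:absorb} gives $\Lambda\le2C_0$. The proposition follows from the definition of $\Lambda$, \eqref{eq:vol} and \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The number $\ve$ is scale invariant, so we take $D=1$. Let $C_1\ge2C_0$ be a constant to be fixed. If $C_1\ve>1/16$, then \eqref{eq:three} follows from $\omega(X)\le1$. Otherwise, take any $r\in(0,1/4]$ with $r^2\ge C_1\ve$.

Given $e\in\Sp^n$, the set $U=\{v\in\Sp^n:|P_{v^\perp}e|\le r\}$ is a pair of antipodal caps, and $\mu(U)\ge cr^n$. By the saddle version of \eqref{eq:areaformula} with $j=n$ and by Proposition \ref{prop:firey},
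$$
\mu\{v\in U:\ h_v\text{ is Morse and has a saddle}\}\le CS_n(e,r)\le C\ve\,r^{n-2}\le\frac{C}{C_1}\,r^n.
$$
Fix $C_1=C_1(n)$ so large that the last quantity is less than $cr^n$. Then some $v\in U$ has a Morse height function without saddles. By Lemma \ref{lem:morse}(ii), both $v$ and $-v$ are good, and one of them is within $2r$ of $e$.

So the good directions are $2r$-dense, and Proposition \ref{prop:key}(i) gives $\omega(X)\le4nr$. Letting $r$ decrease to $\sqrt{C_1\ve}$ proves \eqref{eq:three}. The last two assertions follow from Lemma \ref{lem:morse}(i) and Proposition \ref{prop:firey}.
\end{proof}

\section{Optimality of Theorems \ref{thm:one}, \ref{thm:two} and \ref{thm:three}}\label{sec:opt}
We give three families of embedded spheres $X_t=f_t(\Sp^n)$, with $t\to0^+$. In each of them the diameter converges to a positive limit. In this section constants may depend on $p$ and on the fixed data of the construction, but not on $t$.

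\subsection{The exponents $1/n$ and $1/2$}
Let $B_R$ be the open ball of radius $R$ about the origin of $\RR^n$. Fix a smooth convex body $Q\subset\RR^n\times[0,\infty)$ containing $B_2\times[0,1]$. Its boundary contains the flat disc $B_2\times\{0\}$. Fix $\phi\in C_c^\infty(B_1)$ with $0\le\phi\le1$ and $\phi(0)=1$. For $0<t<1/2$, let $X_t$ be obtained from $\partial Q$ by replacing $B_1\times\{0\}$ with the graph of $t\phi$.

The set $X_t$ lies in $Q$ and contains all its extreme points, so $\conv X_t=Q$. The point $(0,t)\in X_t$ has distance $t$ from $\partial Q$. Hence $\omega(X_t)\ge t$.

On the graph, all the principal curvatures are at most $Ct$ in absolute value. The rest of $X_t$ has $\kappa=0$ and contributes exactly $2$ to $\tau(f_t)$. Therefore
$$
\delta(f_t)\le Ct^n,\qquad \|\kappa\|_{L^p}\le Ct^2\quad(1\le p\le\infty).
$$
So the exponents in \eqref{eq:one} and \eqref{eq:three} cannot be increased.

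\subsection{The exponent $1/(n+1)$}
For $0<t\le1$, consider
$$
f_t:\Sp^n\to\RR^{n+2}\subset\RR^N,\qquad f_t(x)=(x,\,t\,x_1x_2).
$$
The total absolute curvature can be computed in $\RR^{n+2}$. The height function of a unit vector $(a,b)\in\RR^{n+1}\times\RR$ is $h(x)=\lan a,x\ran+tb\,x_1x_2$.

If $|a|\ge Ct$ with $C$ large, then $h/|a|$ is $C^2$-close to a coordinate function on the sphere, and $(a,b)$ is good. By \eqref{eq:beta}, the remaining directions have measure at most $Ct^{n+1}$. When $h$ is Morse, its critical points correspond to nondegenerate solutions $(x,\lambda)$ of
$$
a+tb\,\nabla(x_1x_2)=\lambda x,\qquad |x|^2=1.
$$
These are $n+2$ quadratic equations in $n+2$ unknowns, so by B\'ezout's theorem there are at most $2^{n+2}$ such solutions. It follows that $\delta(f_t)\le Ct^{n+1}$.

On the other hand, the oscillation of $h$ is at least that of its odd part and that of its even part. Thus
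$$
\max h-\min h\ge\max\{2|a|,\,t|b|\}\ge t/2.
$$
Every affine $(n+1)$-plane $E\subset\RR^N$ is orthogonal to some unit vector of $\RR^{n+2}$. Hence some point of $X_t$ has distance at least $t/4$ from $E$. So the exponent in \eqref{eq:two} cannot be increased, for any $N\ge n+2$.

\subsection{The threshold $p=n-1$}
Let $n\ge3$ and $1\le p<n-1$. Fix a smooth simple arc $\gamma\subset\RR^2\subset\RR^{n+1}$ which is straight near its endpoints and is not a segment. Let $X_t$ be the tube of radius $t$ around $\gamma$, closed at the two ends by smooth convex caps of diameter at most $Ct$.

On the caps $\kappa=0$. The tube has volume at most $Ct^{n-1}$. It has $n-1$ principal curvatures equal to $1/t$, and the remaining one is bounded. Hence $\kappa\le C/t$, and
$$
\int_{X_t}\kappa^p\le Ct^{\,n-1-p}\to0.
$$
Choose $y\in\conv\gamma\setminus\gamma$. The hull of $X_t$ contains $y$ and lies in a slab of width $Ct$, so $y$ is within $Ct$ of its boundary. It follows that
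$$
\liminf_{t\to0^+}\omega(X_t)\ge\dist(y,\gamma)>0.
$$
Thus, below the exponent $n-1$, even the qualitative form of \eqref{eq:three} is false.

\appendix

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}
We use the S-inequality of Lata{\l}a and Oleszkiewicz \cite{LO}. Let $\xi$ be a real standard Gaussian variable, and let $Z\subset\RR^N$ be closed, convex and symmetric. If $\PP(g\in Z)=\PP(|\xi|\le a)$, then $\PP(g\in tZ)\ge\PP(|\xi|\le ta)$ for all $t\ge1$.

It implies the well-known small ball estimate
\begin{equation}\label{eq:smallball}
\PP\big(q(g)\le s\big)\le\frac{2s}{\EE\,q(g)}
\end{equation}
for every nonzero seminorm $q$ and every $s>0$. Indeed, with $Z=\{q\le s\}$ and $a$ as above,
$$
\EE\,q(g)\le s+s\int_1^\infty\PP(|\xi|>ta)\,dt\le s+\frac sa,
$$
whereas $\PP(q(g)\le s)\le\min\{1,a\}$.

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
For a subspace $V$ of dimension $n+1$, consider the seminorm $q_V(y):=\min_{v\in V}\|y-v\|$. We claim that
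\begin{equation}\label{eq:qV}
\EE\,q_V(g)\ge\frac{W_*}{n+2}.
\end{equation}
An Auerbach basis of $V$ and the Hahn--Banach theorem provide a linear projection $\Pi$ onto $V$ with $\|\Pi y\|\le(n+1)\|y\|$. Since $I-\Pi$ vanishes on $V$,
$$
\|(I-\Pi)y\|\le(n+2)\,q_V(y).
$$
Write $\ker\Pi=E^\perp$, where $\dim E=n+1$. Then $(I-\Pi)g=P_{E^\perp}g+(I-\Pi)P_Eg$, and the two summands are independent and centered. Jensen's inequality gives $\EE\|(I-\Pi)g\|\ge\EE\|P_{E^\perp}g\|\ge W_*$, which proves \eqref{eq:qV}.

We conclude by considering distances to spans, as is customary for the least singular value of a random matrix (see, e.g., \cite{RV}). Let $V_i$ be the span of the vectors $g_k$ with $k\ne i$. It is independent of $g_i$, and has dimension $n+1$ almost surely. Put $s=W_*/(8(n+2)^2)$. Conditioning on $V_i$ and using \eqref{eq:smallball} and \eqref{eq:qV}, we get
$$
\PP\big(q_{V_i}(g_i)\le s\big)\le\frac1{4(n+2)}.
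$$
So, with probability at least $3/4$, we have $q_{V_i}(g_i)>s$ for all $i$. Every $u\in\Sp^{n+1}$ has a coordinate with $|u_i|\ge(n+2)^{-1/2}$. On this event, therefore,
$$
\Big\|\sum_ku_kg_k\Big\|\ge|u_i|\,q_{V_i}(g_i)\ge\frac{s}{\sqrt{n+2}},
$$
as required.
\end{proof}

\section{Proof of Lemma \ref{lem:area}}\label{app:area}
\begin{proof}
We use the classical Minkowski-type identities. Let $x$ be the position vector, $x^\top$ its tangential part, and $q=\lan x,\nu\ran$. Put $A=d\nu$, $H=\operatorname{tr}A$ and $B=HI-A$. Then
$$
\nabla x^\top=I-qA,\qquad \nabla q=Ax^\top,\qquad AB=KI,\qquad \operatorname{tr}B=H,
$$
and $B$ is divergence free by the Codazzi equation. It follows that
$$
\dv x^\top=2-qH,\qquad \dv\big(qBx^\top\big)=K|x^\top|^2+qH-2q^2K.
$$
Neither vector field depends on the sign of $\nu$, so both are globally defined. Adding the two identities and integrating gives
$$
|\Sigma|=\int_\Sigma\Big(q^2-\frac12|x^\top|^2\Big)K.
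$$
With the origin at the center of the ball, the factor in parentheses has absolute value at most $|x|^2\le1$.
\end{proof}

\end{document}
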